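\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Kw}{K\!w}
\newcommand{\leqm}{\stackrel{\times}{\leq}}
\newcommand{\geqm}{\stackrel{\times}{\geq}}

\title{A Short Proof of the MDL Loss Bound\\ for Bernoulli Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poland and Hutter bounded the total expected square loss of the Minimum
Description Length estimator on a countable Bernoulli class. Their bound is
the complexity of the true parameter plus a series that records how simple
the nearby false parameters are. We give a short, self-contained proof. At
each distance from the true parameter, the estimator is compared with a few
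Bayes mixtures of two coins, and Solomonoff's telescoping argument bounds the
loss of each mixture. The proof needs no estimates of binomial probabilities
and no concentration inequalities. We also show that the printed bound
requires a small correction, and that the corrected terms of the series are
optimal up to a constant factor.
\end{abstract}

\section{Introduction}

A learner with a prior on a class of models can average over the class, or it
can commit to the model that best explains the data so far. The first choice
gives the Bayes mixture. The second gives the Minimum Description Length
(MDL) estimator, which is easier to interpret and often easier to compute.

What does the commitment cost? Suppose that the class is countable and
contains the true model, with prior weight $2^{-K}$. The total expected
square loss of the mixture is then $O(K)$ \cite{Sol78}. For MDL it is $O(2^K)$
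\cite{PH04}, and this has recently been extended to approximate minimizers
\cite{LMTY26}. Poland and Hutter \cite{PH06} showed that the exponential gap
already occurs for Bernoulli classes. Their main result
\cite[Theorem~10]{PH06} gives conditions under which it closes. Let
$\Delta(k)$ be the amount by which the parameters at distance about $2^{-k}$
from the truth are more complex than the simplest closer parameter. Then the
total loss of MDL is at most a constant times
\[
 1+K+\sum_{k\geq1}2^{-\Delta(k)}\sqrt{1+\Delta(k)} .
\]

The printed statement has $\sqrt{\Delta(k)}$ in place of $\sqrt{1+\Delta(k)}$,
and no leading $1$. These differences matter only when some $\Delta(k)$, or
$K$, is below $1$. In those cases the printed statement can fail, as we show
by examples, and both extra terms do occur in the estimates of \cite{PH06}. We
prove the displayed bound for all classes and all true parameters, with an
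absolute constant. The leading $1$ can be dropped if $K\geq1$ or if the
weights sum to at most one.

The original proof is the only one we know of. It uses Stirling's formula,
several entropy inequalities, and a double decomposition according to the
positions of the estimate and of the observed frequency, with six cases. Ours
rests on two lemmas. The first bounds how often one fixed false coin can look
better than the true coin. The second is deterministic: if some parameter at a
given distance gains $s$ bits over a parameter very near the truth, then one
of $O(\sqrt s)$ fixed coins gains $s-O(1)$ bits over the truth itself. A union
bound over these coins produces the square root.

Several ingredients are borrowed. The nested intervals, and the idea of
charging losses to increases of the least complexity in them, come from
\cite{PH06}. The first lemma is Solomonoff's argument \cite{Sol78} for a class
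with two elements. Closely related bounds on thresholded likelihood ratios
appear in \cite[Lemmas~A.2 and~A.3]{LMTY26}, where they are summed over all
models to give a bound of order $2^K$. Replacing a continuum of alternatives
by a grid is familiar from two-part coding \cite{BC91} and sequential testing
\cite{Lor73,SRR20}. Our contribution is the comparison in the second lemma and
its use to reduce the whole theorem to the first.

Section~\ref{secLR} proves the two lemmas. Section~\ref{secLB} gives a lower
bound, which explains the form of the series and is not needed for the upper
bound. The theorem is proved in Section~\ref{secUB} and discussed in
Section~\ref{secDC}.

\section{Likelihood Ratios}\label{secLR}

Let $\Theta\subset[0,1]$ be countable, with complexities
$\Kw:\Theta\to[0,\infty)$. We do not assume Kraft's inequality
$\sum_\theta2^{-\Kw(\theta)}\leq1$. The bits $x_1,x_2,\ldots$ are independent
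and equal $1$ with probability $\theta_0\in\Theta$. Put
\[
 K=\Kw(\theta_0),\qquad v=\theta_0(1-\theta_0).
\]
We write $f\leqm g$ if $f\leq Cg$ for an absolute constant $C$.

Let $x=x_1\ldots x_n$ have positive probability, and let $\alpha$ be its
fraction of ones. For every $\theta\in[0,1]$, in $\Theta$ or not, set
\[
 P(x|\theta)=\theta^{\alpha n}(1-\theta)^{(1-\alpha)n},\qquad
 \ell_n(\theta)=\log_2\frac{P(x|\theta)}{P(x|\theta_0)},
\]
with $\ell_0=0$. The \emph{MDL estimator} $\theta^x$ maximizes
$\ell_n(\theta)-\Kw(\theta)$ over $\Theta$. As in \cite{PH06}, the maximum is
assumed to exist. Ties may be broken in any way. Thus
\begin{equation}\label{eq:mdl}
 \ell_n(\theta^x)\geq\ell_n(q)+\Kw(\theta^x)-\Kw(q)
 \qquad\text{for all }q\in\Theta .
\end{equation}
Let $D(a\|b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}$ be the Kullback-Leibler
divergence. Differentiation gives
\begin{equation}\label{eq:calc}
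 \ell_n'(u)=\frac{n}{\ln2}\cdot\frac{\alpha-u}{u(1-u)},\qquad
 D(a\|b)=\int_a^b\frac{u-a}{u(1-u)}\,du .
\end{equation}
In particular, $\ell_n$ increases up to $\alpha$ and decreases afterwards. The
denominators are controlled by
\begin{equation}\label{eq:var}
 |u(1-u)-v|=|u-\theta_0|\,|1-u-\theta_0|\leq|u-\theta_0| .
\end{equation}

\begin{Lemma}\label{lem:coin}
Let $g\in[0,1]$, $\delta=|g-\theta_0|>0$ and $t\in\mathbb R$. Then
\[
 \delta^2\sum_{n=1}^\infty\Prob\big(\ell_n(g)\geq t\big)
 \leq8(v+\delta)\ln(1+2^{-t}).
\]
\end{Lemma}

The right side decays exponentially as $t\to\infty$ and grows only linearly as
$t\to-\infty$. We will use both regimes. Note also that $v+\delta\leq1$, since
$v\leq\min\{\theta_0,1-\theta_0\}$ and $\delta\leq\max\{\theta_0,1-\theta_0\}$.

\begin{proof}
Give the coins $\theta_0$ and $g$ the prior weights $1$ and $2^{-t}$. After
$n$ bits, the posterior odds for $g$ and the Bayes prediction are
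\[
 R_n=2^{\ell_n(g)-t},\qquad \xi_n=\frac{\theta_0+R_n\,g}{1+R_n}.
\]
The ratio $(1+R_{n+1})/(1+R_n)$ equals $\xi_n/\theta_0$ if $x_{n+1}=1$, and
$(1-\xi_n)/(1-\theta_0)$ otherwise. Hence
\[
 \E D(\theta_0\|\xi_n)=\E\ln(1+R_n)-\E\ln(1+R_{n+1}).
\]
Summing over $n\geq0$ gives $\sum_n\E D(\theta_0\|\xi_n)\leq\ln(1+2^{-t})$. If
$\ell_n(g)\geq t$, then $R_n\geq1$, so
$\delta/2\leq|\xi_n-\theta_0|\leq\delta$. In that case \eqref{eq:calc} and
\eqref{eq:var} give
\[
 D(\theta_0\|\xi_n)\geq\frac{(\xi_n-\theta_0)^2}{2(v+\delta)}
 \geq\frac{\delta^2}{8(v+\delta)} .\qedhere
\]
\end{proof}

Lemma~\ref{lem:coin} concerns a single coin competing with the truth. For MDL
we must handle a whole interval of parameters, competing with a parameter $q$
that is only close to the truth. The next lemma removes both difficulties.

\begin{Lemma}\label{lem:grid}
Let $0<d\leq v/16$ and $s\geq1$. There is a set $G\subset(0,1)$ of at most
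$20\sqrt s$ points, all at distance at least $d/2$ from $\theta_0$, such that
for every nonempty string $x$,
\[
 \max_{g\in G}\ell_n(g)\geq\min\big\{s,\ \ell_n(\theta)-\ell_n(q)-16\big\}
\]
whenever $d\leq|\theta-\theta_0|\leq8d$ and $|q-\theta_0|\leq d/(32s)$.
\end{Lemma}

\begin{proof}
Cut $[\frac12,8]$ into $\lceil8\sqrt s\rceil$ equal pieces, and let $Y$ be the
set of their endpoints. It has at most $10\sqrt s$ elements and gaps at most
$1/\sqrt s$. Take $G=\{\theta_0\pm d\gamma:\gamma\in Y\}$. This set lies in
$(0,1)$ because $8d\leq v/2$.

Write $\theta=\theta_0+\sigma y$, $q=\theta_0+\sigma r$ and
$\alpha=\theta_0+\sigma z$, where $\sigma=\pm d$ is chosen so that
$1\leq y\leq8$. Put $f(u)=\ell_n(\theta_0+\sigma u)$ for $|u|\leq8$. On this
range the denominator in \eqref{eq:calc} lies between $v/2$ and $3v/2$, by
\eqref{eq:var}. So for some $c>0$,
\[
 f(0)=0,\qquad f'(u)=(z-u)\rho(u),\qquad c\leq\rho(u)\leq3c .
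\]
Since $|r|\leq1/(32s)$, it follows that
\begin{equation}\label{eq:fr}
 |f(r)|\leq3c|r|\big(|z|+|r|\big)\leq\frac{c}{8s}\Big(|z|+\frac12\Big).
\end{equation}
We must find $\gamma\in Y$ with $f(\gamma)\geq\min\{s,f(y)-f(r)-16\}$.

If $z\leq\frac12$, then $\gamma=\frac12$ works, because
\[
 f(\tfrac12)-f(y)\geq c\int_{1/2}^1(u-z)\,du=\frac c8(3-4z)
 \geq\frac c8\Big(|z|+\frac12\Big)\geq|f(r)| .
\]

If $z>\frac12$, let $\gamma$ be the largest element of $Y$ not exceeding $z$.
Then
\[
 f(\gamma)\geq c\int_0^{1/2}(z-u)\,du\geq\frac{cz}{4}.
\]
For $z\geq8$ we have $f(y)\leq f(8)=f(\gamma)$. For $z<8$ we have
\[
 f(y)-f(\gamma)\leq f(z)-f(\gamma)\leq\frac{3c}{2}(z-\gamma)^2
 \leq\frac{3c}{2s}\leq\frac{3cz}{s}.
\]
Also $|f(r)|\leq cz/s$ by \eqref{eq:fr}. Together these give
\[
 f(y)-f(r)\leq f(\gamma)+\frac{4cz}{s}\leq f(\gamma)+\frac{16f(\gamma)}{s}.
\]
Thus either $f(\gamma)\geq s$ or $f(y)-f(r)\leq f(\gamma)+16$.
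\end{proof}

\section{Lower Bound}\label{secLB}

Before proving the upper bound, we determine how much loss can arise from $m$
dyadic scales filled with parameters that cost $\Delta$ bits more than the
true one.

\begin{Prop}\label{prop:lower}
Fix a real number $\Delta\geq0$. Let $\Theta$ consist of $\theta_0=\frac12$,
with complexity $1$, and all rational $\theta\in[0,1]$ with
$|\theta-\frac12|\geq2^{-m}$, each with complexity $1+\Delta$. Then for all
sufficiently large integers $m$,
\[
 \sum_{n=1}^\infty\E(\theta^x-\theta_0)^2\geqm m\,2^{-\Delta}\sqrt{1+\Delta}.
\]
\end{Prop}

\begin{proof}
The estimator exists, since the maximum is attained at one of $\alpha$,
$\frac12$ and $\frac12\pm2^{-m}$. Put $b=\sqrt{2(1+\Delta)\ln2}>1$, and let
$B_n$ be the event $\alpha-\frac12\geq b/(2\sqrt n)$. If $B_n$ occurs and
$n\leq4^{m-1}$, then $\alpha\in\Theta$, and \eqref{eq:calc} gives
\[
 \ell_n(\alpha)\geq\frac{2n(\alpha-\frac12)^2}{\ln2}\geq1+\Delta .
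\]
Hence $\theta^x=\alpha$, and the square loss is at least $b^2/(4n)$. By the
central limit theorem,
\[
 \lim_{n\to\infty}\Prob(B_n)
 \geq\frac1{\sqrt{2\pi}}\int_b^{b+1/b}e^{-u^2/2}\,du
 \geqm\frac{2^{-\Delta}}{b}.
\]
So for large $m$,
$\sum_{n\leq4^{m-1}}\Prob(B_n)\,b^2/(4n)\geqm m\,b\,2^{-\Delta}$.
\end{proof}

\section{Upper Bound}\label{secUB}

We recall the intervals and complexity margins of
\cite[Definitions~8 and~9]{PH06}. All intervals are closed on the left and
open on the right.

\begin{Def}\label{def:int}
Let $\theta_0<1$ and $J_0=[0,1)$. For $k\geq1$, let $J_k$ be the left, middle
or right half of $J_{k-1}$, according as $\theta_0$ lies in the first three
eighths, the middle quarter or the last three eighths of $J_{k-1}$. Put
$I_k=J_{k-1}\setminus J_k$ and
\[
 \Delta(k)=\max\Big\{0,\ \inf_{\theta\in I_k\cap\Theta}\Kw(\theta)
 -\inf_{\theta\in J_k\cap\Theta}\Kw(\theta)\Big\},
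\]
where $\inf\emptyset=\infty$.
\end{Def}

The interval $J_k$ contains $\theta_0$ and has length $2^{-k}$, so the sets
$I_k$ partition $[0,1)\setminus\{\theta_0\}$. In each of the three cases, the
distance from $\theta_0$ to $I_k$ is at least one eighth of the length of
$J_{k-1}$. Therefore
\begin{equation}\label{eq:shell}
 d_k\leq|\theta-\theta_0|\leq8d_k\quad\text{for }\theta\in I_k,
 \qquad\text{where }d_k=2^{-k-2}.
\end{equation}

\begin{Theorem}\label{thm:main}
For every countable $\Theta\subset[0,1]$, all complexities
$\Kw:\Theta\to[0,\infty)$ and every $\theta_0\in\Theta$,
\[
 \sum_{n=1}^\infty\E(\theta^x-\theta_0)^2\leqm
 1+\Kw(\theta_0)+\sum_{k=1}^\infty2^{-\Delta(k)}\sqrt{1+\Delta(k)} .
\]
Terms with $\Delta(k)=\infty$ count as zero, and for $\theta_0\in\{0,1\}$ the
series can be omitted. The leading $1$ can be omitted if $\Kw(\theta_0)\geq1$
or if Kraft's inequality holds.
\end{Theorem}

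\begin{proof}
Call an estimate $\theta^x\neq\theta_0$ \emph{far} if
$|\theta^x-\theta_0|\geq v/16$, and \emph{near} otherwise.

\medskip\noindent\textbf{Far estimates.}
A far estimate satisfies $\delta\leq|\theta^x-\theta_0|<2\delta$ for some
$\delta\in\{1,\frac12,\frac14,\ldots\}$ with $v\leq32\delta$. One of the two
points $g=\theta_0\pm\delta$ lies between $\theta_0$ and $\theta^x$. By
unimodality, and by \eqref{eq:mdl} with $q=\theta_0$,
\[
 \ell_n(g)\geq\min\{\ell_n(\theta_0),\ell_n(\theta^x)\}\geq-K .
\]
Lemma~\ref{lem:coin} bounds the total loss for this $\delta$ by a constant
times $\delta\ln(1+2^K)$. Summing over $\delta$, far estimates contribute
$O(1+K)$. If $\theta_0\in\{0,1\}$, there are no near estimates. So assume
$0<\theta_0<1$.

\medskip\noindent\textbf{Near estimates at one scale.}
A near estimate is less than $1$. By \eqref{eq:shell} it lies in some $I_k$
with $d_k\leq v/16$ and $\Delta(k)<\infty$. For each such $k$, the loss caused
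by $I_k$ is at most
\[
 C(k)=64d_k^2\sum_{n=1}^\infty\Prob(\theta^x\in I_k).
\]
Define the integers
\[
 a_j=\min\{\lfloor\Kw(\theta)\rfloor:\theta\in J_j\cap\Theta\},\qquad
 0\leq a_0\leq a_1\leq\cdots\leq K .
\]
Since $I_k$ and $J_k$ are subsets of $J_{k-1}$, every
$\theta\in I_k\cap\Theta$ has $\Kw(\theta)\geq a_{k-1}+\Delta(k)$.

Let $s\geq1$ be an integer. Choose $q\in J_{k+s+6}\cap\Theta$ with
$\Kw(q)<a_{k+s+6}+1$. Then $|q-\theta_0|\leq2^{-s-4}d_k\leq d_k/(32s)$. Put
\[
 t=\min\big\{s,\ \Delta(k)-(a_{k+s+6}-a_{k-1})\big\},
\]
and let $G$ be the set given by Lemma~\ref{lem:grid} for $d_k$ and $s$. If
$\theta^x\in I_k$, then $\ell_n(\theta^x)-\ell_n(q)\geq t-1$ by
\eqref{eq:mdl}, so $\ell_n(g)\geq t-17$ for some $g\in G$. Applying
Lemma~\ref{lem:coin} to each $g\in G$, we obtain
\begin{equation}\label{eq:scale}
 C(k)\leqm\sqrt s\,\ln(1+2^{17-t})\leqm\sqrt s\,\ln(1+2^{-t}).
\end{equation}

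\medskip\noindent\textbf{Summing over the scales.}
If $a_{k+7}>a_{k-1}$, take $s=1$. As $a_{k+7}-a_{k-1}\geq1$,
\eqref{eq:scale} gives $C(k)\leqm a_{k+7}-a_{k-1}$. These differences sum to
at most $8K$.

For every other $k$, take the largest integer $s$ such that
\[
 1\leq s\leq1+\Delta(k)\qquad\text{and}\qquad a_{k+s+6}=a_{k-1}.
\]
Then $t\geq s-1$, and \eqref{eq:scale} gives $C(k)\leqm2^{-s}\sqrt s$. If
$s>\Delta(k)$, this is at most $2^{-\Delta(k)}\sqrt{1+\Delta(k)}$, the $k$th
term of the series. If $s\leq\Delta(k)$, the maximality of $s$ forces
$a_{k+s+7}>a_{k+s+6}$. The sequence $(a_j)$ increases at most $K$ times, so
for each value of $s$ this happens for at most $K$ indices $k$. These indices
contribute $O\big(K\sum_s2^{-s}\sqrt s\big)=O(K)$, which proves the bound.

\medskip\noindent\textbf{The leading constant.}
It is absorbed by $K$ when $K\geq1$. Suppose that $K<1$ and Kraft's inequality
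holds. By \eqref{eq:mdl}, $\theta^x=g$ implies $\ell_n(g)\geq\Kw(g)-K$. So
Lemma~\ref{lem:coin} alone bounds the total loss by
\[
 8\sum_{g\in\Theta\setminus\{\theta_0\}}2^{K-\Kw(g)}\leq8(2^K-1)\leq8K .
 \qedhere
\]
\end{proof}

Neither change to the printed statement can be avoided. In
Proposition~\ref{prop:lower} we have $K=1$ and
$J_k=[\frac12-2^{-k-1},\frac12+2^{-k-1})$. Hence $\Delta(k)=\Delta$ for
$k\leq m$ and $\Delta(k)=\infty$ for $k>m$. Letting $m\to\infty$ shows that
any function of $\Delta(k)$ that can serve as the summand is at least a
constant times $2^{-\Delta}\sqrt{1+\Delta}$, for every $\Delta\geq0$. This
rules out $2^{-\Delta}\sqrt\Delta$, which vanishes at $\Delta=0$. (The example
in \cite[Proposition~5]{PH06}, where all complexities are equal, rules it out
even under Kraft's inequality.) For the leading $1$, take
$\Theta=\{\frac12,1\}$, $\theta_0=\frac12$, $\Kw(\frac12)=0$ and $\Kw(1)=1$.
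Then $K=0$ and all $\Delta(k)=\infty$, but the loss is positive, because the
estimate after the string $11$ is $1$.

\section{Discussion and Conclusions}\label{secDC}

Each part of the bound has a simple source. The factor $2^{-\Delta(k)}$ is the
prior weight of a false coin in a two-element mixture. The factor
$\sqrt{1+\Delta(k)}$ is the number of coins needed to represent $I_k$. The
term $1+K$ pays for the far estimates and for the increases of the least
complexity in $J_k$. The boundary of $[0,1]$ enters only through the factor
$v+\delta$ in Lemma~\ref{lem:coin} and the threshold between near and far.

The parameter $q$ also settles a point that the original argument passes over.
Case~3a of the proof in \cite{PH06} uses $\Delta(k)$ as a complexity margin
over $\theta_0$. By definition it is a margin over the simplest element of
$J_k$, which may be much simpler than $\theta_0$. Lemma~\ref{lem:grid} and the
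choice of $s$ show that this discrepancy costs only $O(K)$ in total.

We close with a question that our argument does not answer. Poland and Hutter
conjectured that the square root can be removed \cite[Conjecture~15]{PH06}.
Proposition~\ref{prop:lower} shows that this is impossible for arbitrary
complexities. Its classes violate Kraft's inequality, however, so it does not
decide the case of prefix Kolmogorov complexity, which motivated the
conjecture.

\end{document}
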